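\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Wigner integrals over large convex sets via affine limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(C)$ be the supremum of the integrals over $C\subset\R^2$ of the Wigner distributions of unit vectors. For any sequence of convex bodies whose areas tend to infinity, we show that the upper limit of $\lambda$ is the supremum of $\lambda$ over the local limits of their area preserving affine images. It follows that Flandrin's inequality $\lambda\leq1$ holds asymptotically for the dilates of a convex body if and only if the curvature measure of its boundary is symmetric. We also answer, in the plane, a question of Lerner on large $\ell^p$ balls: the top of the spectrum converges for every $p$, and the limit exceeds $1$ unless $p=2$. All convex polygons give the same limit.
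\end{abstract}
\maketitle

\section{Introduction}
Let $z=(x,\xi)$ denote a point of the phase plane $\R^2$. The Wigner distribution of two Schwartz functions $f,g$ on $\R$ is
$$\W(f,g)(x,\xi)=\frac1{2\pi}\int_\R f(x+\tfrac t2)\overline{g(x-\tfrac t2)}e^{-it\xi}dt,$$
and the Weyl quantization of a symbol $a$ is given by $\langle\Op(a)f,g\rangle=\int a\,\W(f,g)$. Its Hilbert--Schmidt norm is $(2\pi)^{-1/2}\|a\|_2$. For a convex set $C\subset\R^2$, put
$$A_C=\Op(1_C),\qquad \lambda(C)=\sup_{\|f\|=1}\int_C\W(f,f).$$
Trapasso \cite[Theorem 1.1]{T} proved that
\begin{equation}\label{bound}
\sup\{\|A_C\|:C\subset\R^2\text{ convex}\}<\infty.
\end{equation}
So $A_C$ is a bounded self-adjoint operator on $L^2(\R)$ and $\lambda(C)$ is the top of its spectrum. If $C=\{x\in I,\ \xi>F(x)\}$ for an interval $I$, the kernel of $A_C$ is
\begin{equation}\label{kernel}
1_I(u)e^{itF(u)}\sigma(t),\qquad u=\frac{x+y}2,\quad t=x-y,\quad \sigma(t)=\frac{i}{2\pi(t+i0)}.
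\end{equation}

We call two sets \emph{equivalent} if one is the image of the other under an affine map $S$ of determinant $1$. For every such $S$ there is a unitary operator $U$, which we call \emph{metaplectic}, with $UA_CU^*=A_{SC}$; see \cite{Fo}. Thus equivalent sets have the same $\lambda$. If $C$ contains a line, then $A_C$ is a projection. A \emph{convex body} is a compact convex set with nonempty interior.

Flandrin \cite{Fl} proved that $\lambda(C)\leq1$ for discs and conjectured this for all convex sets. The inequality passes to ellipses and to the interior of a parabola \cite[Chapter 4]{L}. Regions bounded by hyperbolas were studied by Wood and Bracken \cite{WB}. Delourme, Duyckaerts and Lerner \cite{DDL} disproved the conjecture: it fails for the quarter-plane, for a dilate of any convex body with a corner, and for some $\ell^p$ balls with $p$ large. This leaves the problem of how $\lambda(RK)$ behaves as $R\to\infty$, and of which convex bodies $K$ obey the conjecture in this classical limit. In \cite[Chapter 8]{L}, Lerner asks whether the top of the spectrum has an asymptotic behaviour when $K$ is an $\ell^p$ ball, even in the phase plane.

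We solve this problem for all convex bodies in the plane. Write $C_k\to C$ if $1_{C_k}\to1_C$ in $L^1_{\mathrm{loc}}$. By the Blaschke selection theorem, every sequence of convex sets has a convergent subsequence. Testing on Schwartz functions shows that
\begin{equation}\label{lsc}
C_k\to C\quad\text{implies}\quad\lambda(C)\leq\liminf\lambda(C_k).
\end{equation}
A convex set $C$ with nonempty interior is a \emph{limit set} of $(C_k)$ if, along a subsequence, sets equivalent to $C_k$ converge to $C$.

\begin{theorem}\label{main}
If $C_k\subset\R^2$ are convex bodies whose areas tend to infinity, then
$$\limsup_{k\to\infty}\lambda(C_k)=\sup\{\lambda(C):C\text{ is a limit set of }(C_k)\}.$$
\end{theorem}

The curvature measure $\kappa$ of a convex body assigns to a boundary arc the angle through which the outer normal turns on it. It is \emph{symmetric} if for every $\eps>0$ there is $\delta>0$ such that
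$$\kappa(\gamma)\leq(1+\eps)\kappa(\gamma')$$
whenever $\gamma,\gamma'$ are adjacent closed arcs of equal length less than $\delta$.

\begin{theorem}\label{sym}
A convex body $K\subset\R^2$ satisfies $\lim_{R\to\infty}\lambda(RK)=1$ if and only if its curvature measure is symmetric.
\end{theorem}

Let $B_p$ be the unit ball of the $\ell^p$ norm on $\R^2$. Put $\Omega_p=\{\xi>|x|^p\}$ for $1<p<\infty$, and let $\Omega_1=\Omega_\infty$ be the half-strip $(0,1)\times(0,\infty)$.

\begin{theorem}\label{lp}
For $1\leq p\leq\infty$ we have $\lim_{R\to\infty}\lambda(RB_p)=\lambda(\Omega_p)$. This number is $1$ for $p=2$ and is larger than $1$ for every other $p$.
\end{theorem}

\noindent{\bf Remarks.} A $C^2$ boundary with positive curvature has a symmetric curvature measure, but the condition is not one of smoothness. It fails for the real analytic curve $x^4+\xi^4=1$. On the other hand, there are singular symmetric measures on the circle \cite{AAN}. Repeating one twice and normalizing its mass to $2\pi$ gives the curvature measure of a centrally symmetric body, whose curvature vanishes almost everywhere and for which $\lambda(RK)\to1$.

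Theorem \ref{main} is modelled on the method of limit operators \cite{RRS}, with the area preserving affine group in place of a group of translations. Limits of a convex set at its boundary were related to quasisymmetric functions by Benoist \cite{B}. We do not treat phase spaces of higher dimension, and we do not evaluate $\lambda(\Omega_p)$ for $p\neq2$.

\begin{corollary}\label{polygon}
For every convex polygon $P$, $\lim_{R\to\infty}\lambda(RP)=\lambda(\Omega_\infty)$.
\end{corollary}
\begin{proof}
Let $R_k\to\infty$. A limit set $C$ of $(R_kP)$ is an intersection of finitely many half-planes. If it has no bounded edge, it is the plane, a half-plane, a strip or a sector. These are limits of half-strips, and all half-strips are equivalent, so $\lambda(C)\leq\lambda(\Omega_\infty)$ by \eqref{lsc}.

If $C$ has a bounded edge, then along a subsequence the images of one side of $P$ converge to a nondegenerate segment. After affine changes of coordinates we may assume that this side and its images are $[0,1]\times\{0\}$, with $P$ above it. The map from $P$ to its $k$th image is then $(x,\xi)\mapsto(x+s_k\xi,t_k\xi)$ with $t_k\to\infty$. Since $C$ has interior points, $s_k/t_k$ is bounded, and so $C$ is a half-strip. The choice $s_k=0$ shows that $\Omega_\infty$ is a limit set for every sequence $(R_k)$. Now apply Theorem \ref{main}.
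\end{proof}

In Section 2 we write the operator of a convex epigraph, up to a small error, as a positive contraction plus a sum of finite rank operators placed along the boundary. In Section 3 we use this to localize almost extremal vectors and prove Theorem \ref{main}. In Section 4 we determine which limit sets satisfy $\lambda\leq1$ and deduce Theorems \ref{sym} and \ref{lp}.

\section{decomposition}
In this section $F$ is a smooth convex function on $\R$ which is not affine and satisfies $|F'|\leq5$. We put $E=\{\xi>F(x)\}$ and $d\mu=F''dx$. All constants are independent of $F$. For an interval $J$, $aJ$ is the concentric interval of length $a|J|$.

A \emph{cell} is a maximal dyadic interval $J$ with $|J|^2\mu(3J)\leq1$. Since $0<\mu(\R)\leq10$, the cells partition $\R$ and have lengths $\gtrsim1$. We number them by $\mathbb Z$ from left to right. The \emph{index distance} of two cells is the absolute difference of their numbers.

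\begin{lemma}\label{cells}
The lengths of adjacent cells differ by a factor of at most $2$, and every cell satisfies $\mu(7J)>\frac14|J|^{-2}$. If $[a,b]$ contains $n\geq10$ cells of length $m$, then
$$\mu([a,b])\gtrsim\frac n{m^2},\qquad\int_a^b(b-s)d\mu(s)\gtrsim\frac{n^2}m,\qquad\int_a^b(s-a)d\mu(s)\gtrsim\frac{n^2}m.$$
\end{lemma}
\begin{proof}
If $J'$ is adjacent to $J$ and $|J'|\leq|J|/4$, the triple of the parent of $J'$ lies in $3J$, which contradicts the maximality of $J'$. The triple of the parent of $J$ lies in $7J$, which gives the second claim. For $4\leq j\leq n-3$, the $j$th cell $J$ of length $m$ in $[a,b]$ satisfies $7J\subset[a+(j-4)m,\,b-(n-3-j)m]$. These intervals have bounded overlap, and we sum over $j$.
\end{proof}

We use the Cotlar--Stein lemma in the form given in \cite{CV}: if $\|T_i^*T_j\|$ and $\|T_iT_j^*\|$ are at most $h_{ij}^2$, where $h_{ij}\geq0$, then $\|\sum T_i\|$ is at most the norm of $(h_{ij})$ on $\ell^2$.

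By Lemma \ref{cells} there are real smooth functions $\omega_J$ supported in $\frac54J$ with $\sum\omega_J^2=1$ and $|\omega_J^{(l)}|\lesssim_l|J|^{-l}$. Fix a real even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $M\geq2$ let $A^M$ have the kernel
$$\sum_J\omega_J(u)^2\beta\Big(\frac t{M|J|}\Big)e^{itF(u)}\sigma(t).$$
Cutting the midpoint variable into cells and using almost orthogonality between them is the method of \cite{T}. We need a version in which the remainder is small.

\begin{lemma}\label{far}
We have $\|A_E-A^M\|\lesssim M^{-1/4}$.
\end{lemma}
\begin{proof}
Let $\beta_1(t)=1_{t>0}(\beta(t/2)-\beta(t))$, which is supported in $[1,4]$. For $L\geq2$ let $T_J$ have the kernel
$$\omega_J(u)^2\beta_1\Big(\frac t{L|J|}\Big)\frac{e^{itF(u)}}t.$$
It is enough to prove $\|\sum_JT_J\|\lesssim L^{-1/4}$. Indeed, we can then sum over $L=M,2M,\dots$, and take adjoints for the region $t<0$.

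Fix cells $J,J'$. Let $m\leq m'=2^pm$ be their lengths in increasing order, and let $n$ be the number of cells of length $m$ between them. We have $T_J^*T_{J'}=0$ unless $\dist(J,J')\lesssim Lm'$. The kernel of $T_J^*T_{J'}$ at $(y,y')$ is $\int a(x)e^{i\theta(x)}dx$, where
$$\theta(x)=(x-y')F(u')-(x-y)F(u),\qquad u=\frac{x+y}2,\quad u'=\frac{x+y'}2.$$
The amplitude $a$ is smooth and supported in an interval of length $O(m)$. Its supremum and total variation are $O(L^{-2}(mm')^{-1})$. We compute
\begin{align*}
\theta'(x)&=\int_u^{u'}(x-s)d\mu(s),\\
\theta''(x)&=F'(u')-F'(u)+\tfrac14(x-y')F''(u')-\tfrac14(x-y)F''(u).
\end{align*}
On the support of $a$ we have $x\geq\max(u,u')+Lm/2$, and at least $n-2$ cells of length $m$ lie between $u$ and $u'$. For $n\geq12$, Lemma \ref{cells} gives
$$|\theta'|\gtrsim\Lambda:=\frac{Ln+n^2}m,\qquad|F'(u')-F'(u)|\leq\frac{2|\theta'|}{Lm}.$$
The last two terms of $\theta''$ have $L^1$ norm $O(L/m)$ on the support of $a$, by the definition of a cell. Since $\Lambda\geq L/m$, we get $\int|\theta''|/\theta'^2\lesssim\Lambda^{-1}$ there. One integration by parts bounds the kernel by $O(L^{-2}m'^{-1}(1+n)^{-2})$. For $n<12$ this bound is trivial.

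On the support of the kernel, $y-y'=2(u-u')$ lies in an interval of length $O(m')$, and the variable belonging to the shorter cell lies in an interval of length $O(Lm)$. The Schur test gives
\begin{equation}\label{cotlar}
\|T_J^*T_{J'}\|^{1/2}\lesssim L^{-1}(1+n)^{-1}\min(1,L2^{-p})^{1/4}.
\end{equation}
The same estimate holds for $T_JT_{J'}^*$, where the variable of integration lies to the left of $u$ and $u'$.

Fix $p$. For a given longer cell, the sum of $(1+n)^{-1}$ over the relevant shorter cells is $O(\log(L2^p))$. For a given shorter cell there are $O(L)$ relevant longer cells. So the part of the matrix \eqref{cotlar} with length ratio $2^p$ has norm
$$\lesssim L^{-1/2}\big(\log(L2^p)\big)^{1/2}\min(1,L2^{-p})^{1/4}.$$
The sum over $p\geq0$ is $O(L^{-1/4})$, and the Cotlar--Stein lemma applies.
\end{proof}

Let $c_J$ be the center of $J$, let $\ell_J$ be the affine function tangent to $F$ at $c_J$, and let $P_J$ be a primitive of $\ell_J$. Define
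\begin{gather*}
U_J\psi(x)=|J|^{-1/2}e^{iP_J(x)}\psi\Big(\frac{x-c_J}{|J|}\Big),\qquad
S_J(x,\xi)=\Big(\frac{x-c_J}{|J|},\,|J|(\xi-\ell_J(x))\Big),\\
F_J(x)=|J|(F-\ell_J)(c_J+|J|x),\qquad w_J(x)=\omega_J(c_J+|J|x).
\end{gather*}
Then $U_J$ is metaplectic, $U_J^*A_EU_J=A_{S_JE}$, and $S_JE$ is the epigraph of $F_J$. Moreover $F_J(0)=0$ and $|F_J'|\leq1$ on $[-\frac32,\frac32]$.

Fix a smooth function $0\leq q\leq1$ with $q=0$ on $(-\infty,-1]$ and $q=1$ on $[0,\infty)$, and write $D=-i\,d/dx$. Given $\psi_1,\dots,\psi_N\in C_c^\infty(\R)$, define operators from $\bigoplus_JL^2(\R)$ and $\bigoplus_J\mathbb C^N$ to $L^2(\R)$ by
$$Q(h_J)=\sum_JU_Jw_Jq(D)h_J,\qquad\Phi(d_{J,\alpha})=\sum_{J,\alpha}d_{J,\alpha}U_J\psi_\alpha.$$
Note that $QQ^*\leq\sum\omega_J^2=1$.

A bounded family of block matrices indexed by the cells is \emph{almost banded} if for every $\eta>0$ there is $n$ such that each member is within $\eta$, in norm, of a matrix whose entries vanish at index distance greater than $n$. Sums, products, adjoints and uniform limits of almost banded families are almost banded.

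\begin{proposition}\label{dec}
Let $\eps>0$. There are $M$ and $\psi_1,\dots,\psi_N\in C_c^\infty(-3M,3M)$, depending only on $\eps$, and self-adjoint block diagonal operators $B$, bounded uniformly in $F$, such that
$$\|A_E-QQ^*-\Phi B\Phi^*\|\leq\eps.$$
As $F$ varies, $Q^*Q$, $Q^*\Phi$ and $\Phi^*\Phi$ form almost banded families.
\end{proposition}
\begin{proof}
Choose $M$ with $\|A_E-A^M\|\leq\eps/2$. The kernel of $q(D)^2$ is $\sigma(t)+\sigma_1(t)$ with $\sigma_1$ smooth. Hence $A^M-QQ^*=\sum_JU_J\rho_JU_J^*$, where $\rho_J$ has the Hermitian kernel
$$\big[w_J(u)^2\beta(t/M)e^{itF_J(u)}-w_J(x)w_J(y)\big]\sigma(t)-w_J(x)w_J(y)\sigma_1(t).$$
The bracket vanishes at $t=0$. So these kernels are uniformly Lipschitz functions supported in $[-2M,2M]^2$.

Let $(\psi_\alpha)$ be a smooth partition of unity on $[-2M,2M]$ with small supports around points $x_\alpha$, and let $B$ have the blocks $(\rho_J(x_\alpha,x_{\alpha'}))_{\alpha,\alpha'}$. For any $\delta>0$ we can arrange that $\sum\rho_J(x_\alpha,x_{\alpha'})\psi_\alpha(x)\psi_{\alpha'}(y)$ is uniformly within $\delta$ of $\rho_J(x,y)$. The form of the total error at $(f,g)$ is at most
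$$\delta\sum_J\frac1{|J|}\int_{6MJ}|f|\int_{6MJ}|g|\lesssim\delta M^2\int_\R\mathcal Mf\,\mathcal Mg\lesssim\delta M^2\|f\|\|g\|,$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator and we used that the cells are disjoint. A small $\delta$ gives the first claim. From now on constants may depend on $\eps$.

The matrix $Q^*Q$ is tridiagonal. Let $J,J'$ have lengths $m\leq m'=2^pm$ in some order, and put $\Delta=|F'(c_J)-F'(c_{J'})|$. The $(J,J')$ entries of $\Phi^*\Phi$ and $Q^*\Phi$ vanish unless $\dist(J,J')\lesssim m'$. We claim that their norms are
\begin{equation}\label{gram}
\lesssim2^{-p/2}(1+m^2\Delta)^{-1/2}.
\end{equation}
For $\Phi^*\Phi$ this is van der Corput's lemma, since $|(P_J-P_{J'})''|=\Delta$.

For $Q^*\Phi$ we must estimate $q(D)w_JU_J^*U_{J'}\psi_\alpha$. A cell which is neither $J$ nor adjacent to $J$ has distance at least $\frac38|J|$ from $\frac54J$. So this vector is zero unless $|J|\lesssim|J'|$, and in that case
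$$w_JU_J^*U_{J'}\psi_\alpha=(|J|/|J'|)^{1/2}e^{i\theta}a,$$
where $a$ is bounded in $C^1$ and supported in $[-\frac58,\frac58]$. The phase $\theta$ is quadratic, with $|\theta''|=\Lambda:=|J|^2\Delta$ and
$$\theta'(x)=|J|\int_{c_J}^{c_{J'}}(c_J+|J|x-s)d\mu(s)\leq-\tfrac78\Lambda+\tfrac32\qquad(|x|\leq\tfrac58).$$
Here we used $|J|^2\mu(3J)\leq1$. If $\Lambda\geq4$, integration by parts shows that the Fourier transform of $e^{i\theta}a$ is $O((\Lambda+|\xi|)^{-1})$ for $\xi\geq-1$. Thus $\|q(D)e^{i\theta}a\|\lesssim(1+\Lambda)^{-1/2}$ in all cases, and \eqref{gram} follows.

Fix $p$. A shorter cell has $O(1)$ relevant longer cells. A longer cell has $O(2^p)$ relevant shorter cells, and the $n$th of them on either side satisfies $1+m^2\Delta\gtrsim n$ by Lemma \ref{cells}. By the Cauchy--Schwarz inequality, the part of the matrix \eqref{gram} with length ratio $2^p$ has norm $O((p+1)^{1/2}2^{-p/2})$, which is summable.

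For fixed $p$ every row and column has boundedly many nonzero entries. So it remains to show that the entries tend to zero uniformly as the index distance $n$ tends to infinity. Between $J$ and $J'$ there is a cell $J''$ with $|J''|\lesssim2^pm/n$. For large $n$, $7J''$ lies between $c_J$ and $c_{J'}$, and hence $m^2\Delta\gtrsim4^{-p}n^2$.
\end{proof}

\section{estimation}
We first recall some facts from \cite{Fo}. The Weyl operator $V_\zeta=\Op(e^{i\zeta\cdot z})$ is metaplectic, and conjugation by it translates symbols by a vector of length $|\zeta|$. Modulating a symbol amounts to multiplying on both sides by the same Weyl operator:
\begin{equation}\label{mod}
\Op(e^{i\zeta\cdot z}a)=V_{\zeta/2}\Op(a)V_{\zeta/2}.
\end{equation}
The form of this identity for Toeplitz operators is \cite[Lemma 2.3]{WZ}. Let $\varphi_0(x)=\pi^{-1/4}e^{-x^2/2}$ and let $\varphi_w$ be its phase space translate by $w\in\R^2$. Then $\W(\varphi_w,\varphi_{w'})(z)$ is $\pi^{-1}e^{-|z-(w+w')/2|^2}$ times a plane wave whose frequency has length $|w-w'|$. The Toeplitz operator
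$$T_\chi f=\frac1{2\pi}\int\chi(w)\langle f,\varphi_w\rangle\varphi_w\,dw$$
is the Weyl quantization of the heat transform $\chi*\pi^{-1}e^{-|z|^2}$. In particular $T_1$ is the identity.

\begin{lemma}\label{strong}
If $C_k\to C$ are convex sets, then $A_{C_k}\to A_C$ strongly.
\end{lemma}
\begin{proof}
By \eqref{bound}, density and translation, it suffices to test on $\varphi_0$. The functions $b_k(w)=\langle A_{C_k}\varphi_0,\varphi_w\rangle$ are uniformly bounded and converge pointwise to $\langle A_C\varphi_0,\varphi_w\rangle$. So we only need a uniform bound for their tails in $L^2(dw)$.

Each line meets $C_k$ in an interval. Integrating by parts in the direction of the frequency gives $|b_k(w)|\lesssim|w|^{-1}$. Let $d=\dist(w/2,\partial C_k)$. Integrating over whichever of $C_k$ and its complement does not contain $w/2$ gives $|b_k(w)|\lesssim e^{-d^2}+e^{-|w|^2/4}$. A convex curve has length $O(r)$ in a disc of radius $r$, so
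$$\int_{r<|w|<2r}|b_k|^2\lesssim r^{-3/2}\int_{|w|<2r}\big(e^{-d^2/2}+e^{-|w|^2/8}\big)dw\lesssim r^{-1/2}$$
for $r\geq1$. This is summable over dyadic $r$.
\end{proof}

Call a bounded sequence $(f_k)$ in $L^2(\R)$ \emph{diffuse} if $\sup_U|\langle f_k,U\varphi_0\rangle|\to0$, where $U$ runs over the metaplectic operators. Since the $\varphi_w$ span a dense subspace, we may then replace $\varphi_0$ by any $\psi\in L^2(\R)$.

\begin{lemma}\label{shift}
Let $(f_k)$ be diffuse, let $C_k$ be convex bodies of diameter at most $4R_k$, and let $|w_k|\leq b/R_k$. Then $(A_{C_k+w_k}-A_{C_k})f_k\to0$.
\end{lemma}
\begin{proof}
First, $A_Cf_k\to0$ uniformly over convex sets $C$ of bounded area. Indeed, by John's theorem those of positive area are equivalent to subsets of a fixed disc, and the convex subsets of a disc give a compact set of Hilbert--Schmidt operators.

The function $1_{C_k+w_k}-1_{C_k}$ is the difference of the indicators of the two sets obtained by removing $C_k$ and $C_k+w_k$ from $C_k+[0,1]w_k$. Each of them is equivalent to a set $\{x\in I,\ F(x)-1<\xi<F(x)\}$ with $F$ convex and $|I|\leq4b$. For $Y\subset I$, let $X_Y$ be the quantization of the part of this set over $Y$. Then
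$$X_Y=\frac1\pi\int_0^1\int_Y\Pi_{(x,F(x)-s)}\,dx\,ds,$$
where $\Pi_z$ is the unitary reflection about $z$. So $\|X_Y\|\leq|Y|$.

The product $\Pi_z\Pi_{z'}$ is a unimodular multiple of the Weyl operator of translation by $2(z-z')$. Suppose that $\sup_YF'+\Delta\leq\inf_{Y'}F'$, where $F'$ is the right derivative. The map $(x,x')\mapsto(x-x',F(x)-F(x'))$ is then injective on $Y\times Y'$, with Jacobian at least $\Delta$. Changing variables and taking the Hilbert--Schmidt norm, we obtain
$$\|X_YX_{Y'}\|\lesssim(|Y||Y'|/\Delta)^{1/2}.$$

Fix $\delta,\Delta>0$ and let $I_j=\{j\Delta\leq F'<(j+1)\Delta\}$. The part of our set over $I_j$ is the difference of two convex sets, both bounded above by the chord of $F$ over $I_j$, whose areas are bounded in terms of $b$ and $\Delta$. At most $4b/\delta$ of the $I_j$ are longer than $\delta$, and their contribution, applied to $f_k$, tends to zero. Collect the remaining $I_j$, in their order, into at most $4b/\delta+1$ nonempty groups of measure at most $2\delta$. The slopes in two groups which are not consecutive differ by at least $\Delta$. By the Cotlar--Stein lemma, these groups contribute an operator of norm
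$$\lesssim\delta+(b/\delta+1)(\delta^2/\Delta)^{1/4}.$$
This is as small as we wish if we first take $\delta$ small and then $\Delta$ large.
\end{proof}

The next proposition moves an almost extremal vector to a bounded number of cells.

\begin{proposition}\label{local}
Let $F_k$ be functions as in Section 2, with epigraphs $E_k$, and let $R_k\to\infty$. Let $(g_k)$ be a diffuse sequence of unit vectors supported in $[-R_k/8,R_k/8]$ such that $\langle A_{E_k}g_k,g_k\rangle\to\lambda>1$. For every $\eps>0$ there are, along a subsequence, cells $J_k$ of $F_k$ and a convex set $C$ with
$$|J_k|=o(R_k),\qquad|c_{J_k}|\leq R_k/4,\qquad S_{J_k}E_k\to C,\qquad\lambda(C)\geq\lambda-4\eps.$$
\end{proposition}
\begin{proof}
We may assume $\lambda'=\lambda-3\eps>1$. Apply Proposition \ref{dec}. We drop the index $k$, and all bounds below are uniform in large $k$.

We begin by locating $\Phi^*g$. Its entries $\langle g,U_J\psi_\alpha\rangle$ tend to zero uniformly, are $O((R/|J|)^{1/2})$, and vanish unless $6MJ$ meets $[-R/8,R/8]$. For fixed $\delta>0$ there are boundedly many such cells of each length larger than $\delta R$. So these cells contribute $o(1)$ to $\|\Phi^*g\|$. Letting $\delta$ tend to zero slowly, we find that $\Phi^*g$ is supported, up to $o(1)$ in norm, on a set $\mathcal J$ of cells which have length $o(R)$ and lie within $o(R)$ of $[-R/8,R/8]$. By Lemma \ref{cells}, the cells at bounded index distance from $\mathcal J$ have the same two properties.

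We now make a Birman--Schwinger reduction. Put $H=\lambda'-QQ^*\geq\lambda'-1$. We have
\begin{equation}\label{res}
H^{-1}=\lambda'^{-1}\big(1+Q(\lambda'-Q^*Q)^{-1}Q^*\big).
\end{equation}
By Proposition \ref{dec} and the Neumann series, $\Gamma=\Phi^*H^{-1}\Phi$ and $Z=\Gamma B\Gamma-\Gamma$ are almost banded. Let $\Theta=H^{-1/2}\Phi$ and $v=H^{1/2}g$. Then $\Gamma=\Theta^*\Theta$, $\Theta^*v=\Phi^*g$, and
$$\langle B\Theta^*v,\Theta^*v\rangle-\|v\|^2=\langle(QQ^*+\Phi B\Phi^*-\lambda')g,g\rangle\geq\eps.$$
Take $L\geq\sup_k\|\Gamma\|$ and the polynomial $P(s)=(1-(1-s/L)^n)/s$, and set
$$c=P(\Gamma)\Phi^*g,\qquad v'=\Theta c=v-(1-\Theta\Theta^*/L)^nv.$$
By the spectral theorem, $\|v'\|\leq\|v\|$ and $\|\Theta^*(v-v')\|^2\leq L\|v\|^2/(2n)$. For a large fixed $n$ it follows that
$$\langle Zc,c\rangle=\langle B\Theta^*v',\Theta^*v'\rangle-\|v'\|^2\geq\eps/2.$$
Since $P(\Gamma)$ is almost banded, a small change in $c$ makes it supported at bounded index distance from $\mathcal J$. As $\|c\|$ is bounded, we then have $c\neq0$ and $\langle Zc,c\rangle\geq2\eta\|c\|^2$ for a fixed $\eta>0$.

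Let $W$ run over all sets of $n_1$ consecutive cells. Then $n_1^{-1}\sum_W1_W=1$. The map $Z\mapsto n_1^{-1}\sum_W1_WZ1_W$ is a contraction which multiplies the entries at index distance $j$ by $(1-j/n_1)_+$. Since $Z$ is almost banded, it changes $Z$ by at most $\eta$ if $n_1$ is large and fixed. Hence for some $W$ the unit vector $d=1_Wc/\|1_Wc\|$ satisfies $\langle Zd,d\rangle\geq\eta$. For $h=H^{-1}\Phi d$ we get
$$\langle(A_E-\lambda+4\eps)h,h\rangle\geq\langle(\Phi B\Phi^*-H)h,h\rangle=\langle Zd,d\rangle\geq\eta.$$
By \eqref{res}, $h=\lambda'^{-1}\Phi d+Qd'$, where $d'$ is the image of $d$ under an almost banded matrix. Replacing $\eta$ by $\eta/2$, we may truncate $d'$ so that it is supported at bounded index distance from $W$.

Choose a cell $J$ in the support of $d$. The cells at bounded index distance from $J$ have lengths comparable to $|J|$, and the union of their triples has $\mu$-measure $O(|J|^{-2})$. Therefore $U_J^*h=h_1+h_2$, where $h_1=\lambda'^{-1}U_J^*\Phi d$ stays in a compact subset of $L^2(\R)$, while $h_2$ is bounded in norm and supported in a bounded interval $I\ni0$ on which $F_J$ is uniformly Lipschitz. There are finitely many possibilities for $I$. Pass to a subsequence along which $I$ is fixed, $F_J$ converges uniformly on $I$, and $S_JE\to C$.

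By \eqref{kernel}, the kernel of $1_I(A_{S_JE}-A_C)1_I$ tends to zero uniformly. By Lemma \ref{strong}, $(A_{S_JE}-A_C)h_1\to0$. We conclude that
$$\langle(A_C-\lambda+4\eps)U_J^*h,U_J^*h\rangle\geq\eta/2-o(1),$$
and so $\lambda(C)\geq\lambda-4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\geq$ is \eqref{lsc}. By John's theorem we may assume that $C_k$ lies between the discs of radii $R_k$ and $2R_k$ about the origin, with $R_k\to\infty$. The plane is then a limit set, so the supremum is at least $1$. Passing to a subsequence, we may suppose that $\lambda(C_k)$ converges to the upper limit $\lambda$ and that $\lambda>1$. The operator $A_k=A_{C_k}$ is compact, so there are unit vectors with $A_kf_k=\lambda(C_k)f_k$.

Suppose that $(f_k)$ is not diffuse. After replacing the $C_k$ by equivalent sets and passing to a subsequence, $f_k$ converges weakly to some $f\neq0$ and $C_k\to C$. Lemma \ref{strong} gives $A_Cf=\lambda f$. Thus $C$ is a limit set with $\lambda(C)\geq\lambda$.

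Now suppose that $(f_k)$ is diffuse, and write $R=R_k$. By Lemma \ref{shift}, $[A_k,V_{\zeta/R}]f_k\to0$ for each $\zeta$. For $\chi\in C_c^\infty(\R^2)$ write $\chi(z)=\int\hat\chi(\zeta)e^{i\zeta\cdot z}d\zeta$ and $\chi^R=\chi(\cdot/R)$. By \eqref{mod},
$$\Op(\chi^R1_{C_k})=\int\hat\chi(\zeta)V_{\zeta/2R}A_kV_{\zeta/2R}\,d\zeta,\qquad
T_{\chi^R}=\int\hat\chi(\zeta)e^{-|\zeta|^2/4R^2}V_{\zeta/R}\,d\zeta.$$
So $(T_{\chi^R}f_k)$ is diffuse, and dominated convergence gives
\begin{equation}\label{comm}
A_kT_{\chi^R}f_k=\lambda T_{\chi^R}f_k+o(1),\qquad\Op(\chi^R1_{C_k})f_k=\lambda T_{\chi^R}f_k+o(1).
\end{equation}

Choose finitely many $\chi_j$, supported in discs of radius $1/16$ with centers $z_j$, whose sum is $1$ on $\{|z|\leq2\}$. Summing the second relation in \eqref{comm} shows that $f_k=\sum_jT_{\chi_j^R}f_k+o(1)$. Along a subsequence, one of the terms has norm bounded below. Let $g_k$ be this term divided by its norm. Then $(g_k)$ is diffuse and $\langle A_kg_k,g_k\rangle\to\lambda$.

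The vector $g_k$ is an integral, with bounded density, of the $\varphi_w$ with $|w-Rz_j|\leq R/16$. Since a disc is convex,
\begin{equation}\label{conc}
\int_{|z-Rz_j|>R/8}|\W(g_k,g_k)|\to0.
\end{equation}
If $|z_j|\leq1/2$, this would give $\lambda=1$. So $|z_j|>1/2$, and after a rotation $z_j$ lies on the negative $\xi$-axis.

Over $[-R/2,R/2]$ the lower boundary of $C_k$ is the graph of a convex function with slopes in $[-4,4]$. Continue it to $\R$ with slopes $\pm5$, and mollify it so that the epigraph changes by a set of area $o(1)$. We obtain a function $F_k$ as in Section 2. Its epigraph $E_k$ agrees with $C_k$, up to area $o(1)$, in $\Sigma_k=\{|x|<R/2,\ \xi<0\}$. By \eqref{conc}, $\langle A_{E_k}g_k,g_k\rangle\to\lambda$. The norm of $g_k$ outside $[-R/8,R/8]$ tends to zero, so we may restrict $g_k$ to this interval and renormalize.

Let $J_k$ and $C$ be given by Proposition \ref{local}. Since $1\lesssim|J_k|=o(R)$, the map $S_{J_k}^{-1}$ takes any fixed bounded set to within $o(R)$ of the point $(c_{J_k},F_k(c_{J_k}))$, and hence into $\Sigma_k$ for large $k$. Thus $S_{J_k}C_k\to C$. So $C$ is a limit set of $(C_k)$ with $\lambda(C)\geq\lambda-4\eps$, and $\eps$ is arbitrary.
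\end{proof}

\section{Symmetric curvature measures}
When the areas tend to infinity, every limit set is unbounded. We therefore need to know which unbounded convex sets satisfy Flandrin's inequality. The proof uses positivity to continue a kernel analytically, an idea which goes back to Calabi \cite{C}.

\begin{proposition}\label{rigid}
Let $C$ be an unbounded convex set with nonempty interior which contains no line. If $\lambda(C)\leq1$, then $C$ is bounded by a parabola.
\end{proposition}
\begin{proof}
We may assume $C=\{x\in I,\ \xi>F(x)\}$, where $F$ is finite and convex on an open interval $I$. The operator $A=1-A_C$ is bounded and positive, and its symbol is the indicator of $\R^2\setminus C$. For complex $x$ and $0<\eps<1$, let $e_x(v)=(2\pi\eps)^{-1/2}e^{-(v-\bar x)^2/2\eps}$. A Gaussian integral gives
\begin{equation}\label{gauss}
\W(e_y,e_x)(v,\xi)=\frac{e^{-(v-u)^2/\eps}\,e^{s\xi-\eps\xi^2}}{2\pi\sqrt{\pi\eps}},\qquad u=\frac{x+\bar y}2,\quad s=i(x-\bar y).
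\end{equation}
Let $\mathcal U=\{p-ia:a>0,\ [p-a,p+a]\subset I\}$ and take $x=y=p-ia\in\mathcal U$, so that $u=p$ and $s=2a$. The integral of \eqref{gauss} over $|v-p|>a+\delta$ is $O(\eps^{-1/2}e^{-\delta^2/\eps})$. For the other $v$ we integrate over $\xi<F(v)$ and drop the factor $e^{-\eps\xi^2}$. This yields
\begin{equation}\label{diag}
\langle Ae_x,e_x\rangle\lesssim\frac1a,\qquad\limsup_{\eps\to0}\langle Ae_x,e_x\rangle\leq\frac{e^{2aF(p)}}{4\pi a}.
\end{equation}
The first bound is uniform in $\eps$ and locally uniform on $\mathcal U\cup I$.

For $\psi\in L^2(\R)$, the entire functions $x\mapsto\langle A\psi,e_x\rangle$ tend to $A\psi$ in $L^2(\R)$ as $\eps\to0$. By positivity they are $O(\|\psi\|\langle Ae_x,e_x\rangle^{1/2})$. Since $a^{-1/2}$ is integrable, their primitives are locally equicontinuous on $\mathcal U\cup I$. So a primitive of $A\psi$ on $I$ has a continuous extension $H_\psi$ to $\mathcal U\cup I$ which is holomorphic in $\mathcal U$, and
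\begin{equation}\label{hol}
|H_\psi'(p-ia)|\lesssim a^{-1/2}e^{aF(p)}\|\psi\|.
\end{equation}
In particular, if $A\psi$ vanishes on a subinterval of $I$, it vanishes on $I$.

We show that $I=\R$. Suppose that $I$ has a finite right endpoint, which we place at $0$; a left endpoint is treated in the same way. Take $b>0$ with $-3b\in I$, and $\psi=1_{[b,b+\delta]}$ with $\delta$ small. By \eqref{kernel}, $A\psi$ vanishes on $(-b,0)$ but not near $-2b$. This is a contradiction.

Next we show that $F$ is entire. Fix $s>0$ and let $x=p-ia$, $y=p-ib$ with $a,b>0$ and $a+b=s$. Then $u$ ranges over the strip $|\Im u|<s/2$. By \eqref{gauss}, $\langle Ae_y,e_x\rangle$ is holomorphic in $u$, and for real $u$ it tends to $e^{sF(u)}/(2\pi s)$ as $\eps\to0$. By \eqref{diag} and the Cauchy--Schwarz inequality it is locally bounded, uniformly in $\eps$. Vitali's theorem extends $e^{sF}$ holomorphically to the strip. So $F'$ extends meromorphically, with simple poles whose residues are positive integer multiples of $1/s$. This holds for all $s$, so there are no poles.

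Translate so that $F(0)=0$, and write $G(u)=F(u)/u=\sum c_ju^j$ with real $c_j$. For $\psi\in C_c(\R)$, the function
$$x\mapsto\int_\R\frac{e^{i(x-y)F((x+y)/2)}}{2\pi i(x-y)}\psi(y)dy$$
is holomorphic off the support of $\psi$ and equals $A\psi$ on the rest of the real line. So it equals $H_\psi'$ in the lower half-plane. Take $x=-ia$. Then $u=(y-ia)/2$ and $i(x-y)=-2i\bar u$, and \eqref{hol} gives by duality
$$\int_\R(\Im G(u))_+dy\leq\int_\R\frac{e^{4|u|^2\Im G(u)}}{4|u|^2}dy\lesssim\frac1a.$$
Multiply by $a$, integrate in $a$, and use $G(\bar u)=\overline{G(u)}$. We find arbitrarily large $r$ with $\int_0^\pi(\Im G(re^{i\theta}))_-\sin\theta\,d\theta\lesssim r^{-2}$. For these $r$, since $|\sin j\theta|\leq j\sin\theta$,
$$\frac\pi2|c_j|r^j\leq j\int_0^\pi|\Im G(re^{i\theta})|\sin\theta\,d\theta\leq j\Big(\frac\pi2c_1r+O(r^{-2})\Big).$$
Hence $c_j=0$ for $j\geq2$, and $F$ is a polynomial of degree at most two. It is not affine because $C$ contains no line.
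\end{proof}

Suppose that near a boundary point, placed at the origin, $K$ is the region above the graph of a convex function $F$. Given $x_k\to0$, $h_k\downarrow0$ and affine functions $\ell_k$, the map
$$S_k':R_k(x,\xi)\mapsto\Big(\frac{x-x_k}{h_k},\,R_k^2h_k(\xi-\ell_k(x))\Big)$$
has determinant $1$. It takes this part of $R_kK$ into the epigraph of
\begin{equation}\label{blow}
G_k(x)=R_k^2h_k(F-\ell_k)(x_k+h_kx).
\end{equation}

\begin{lemma}\label{caps}
Let $K$ be strictly convex with $C^1$ boundary and let $R_k\to\infty$. A limit set $C$ of $(R_kK)$ which contains no line is equivalent to a limit of epigraphs of functions \eqref{blow}, taken at some boundary point with $F'(0)=0$, such that $\int_0^1x(1-x)\,G_k''(dx)$ has a finite positive limit.
\end{lemma}
\begin{proof}
Let $S_k(R_kK)\to C$. Some half-plane cuts from $C$ a bounded cap of positive area, and the caps which it cuts from $S_k(R_kK)$ converge to this cap. The corresponding caps of $K$ have area comparable to $R_k^{-2}$. By strict convexity they shrink, along a subsequence, to a boundary point. In coordinates at that point they have the form $\{x_k<x<x_k+h_k,\ F(x)<\xi<\ell_k(x)\}$, and their heights, which are comparable to $(R_k^2h_k)^{-1}$, tend to zero. So $S_k'(R_kK)$ agrees with the epigraph of $G_k$ on any bounded set for large $k$.

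The map $S_k'$ takes the cap of $R_kK$ to $\{0<x<1,\ G_k(x)<\xi<0\}$. The area of this convex set is $\frac12\int_0^1x(1-x)\,G_k''(dx)$ and has a finite positive limit. Hence these sets are uniformly bounded. It follows that the affine maps $S_k'S_k^{-1}$ are bounded, and we pass to a subsequence along which they converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Suppose that $\kappa$ is symmetric. It has no atom, since a small arc centered at an atom would have much more mass than its neighbours. It vanishes on no arc, since it would then vanish on a chain of small arcs covering $\partial K$. So $K$ is strictly convex with $C^1$ boundary. On a graph, $F''$ is the projection of $(1+F'^2)\kappa$ to the $x$-axis, and arc length is $(1+F'^2)^{1/2}dx$. Dividing arcs into equal parts, we see that the measures $G_k''$ in Lemma \ref{caps} converge weakly on compact sets to a positive multiple of Lebesgue measure. Every limit set therefore contains a line or is bounded by a parabola, and so has $\lambda\leq1$. Theorem \ref{main}, applied to every sequence $R_k\to\infty$, gives $\lambda(RK)\to1$.

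Conversely, suppose that $\lambda(RK)\to1$. By \eqref{lsc} and Proposition \ref{rigid}, every limit set contains a line or is bounded by a parabola. A corner would give a sector, so $\partial K$ is $C^1$. If $\kappa$ is not symmetric, there are $\eps>0$ and adjacent arcs $\gamma_k,\gamma_k'$ of length $h_k\to0$ with $\kappa(\gamma_k)>(1+\eps)\kappa(\gamma_k')$. We may assume that they shrink to the origin, where $F'(0)=0$. Let $x_k$ be the abscissa of their common endpoint and let $\ell_k$ be tangent to $F$ at $x_k$. Define $R_k\to\infty$ by
$$G_k''([-1,1])=R_k^2h_k^2\,F''([x_k-h_k,x_k+h_k])=1.$$
Since $R_k^2h_k\to\infty$, a subsequence of the epigraphs of $G_k$ converges to a limit set of $(R_kK)$. Its closure lies in $\{\xi\geq0\}$ and contains the origin and $[-1,1]\times[1,\infty)$. It must therefore be $\{\xi\geq cx^2\}$ for some $c\geq0$. Thus $G_k''\to2c\,dx$ weakly on compact sets, and our normalization gives $c>0$. The rescaled projections of the two arcs converge to $[-1,0]$ and $[0,1]$. Hence $\kappa(\gamma_k)/\kappa(\gamma_k')\to1$, a contradiction.
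\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
For $p=1$ and $p=\infty$ the limit is given by Corollary \ref{polygon}. Let $1<p<\infty$ and $R_k\to\infty$. At the four boundary points of $B_p$ on the axes, $F''(x)=(p-1)|x|^{p-2}(1+o(1))$. At the other boundary points $F''$ is continuous and positive. So a subsequence of the measures $G_k''$ in Lemma \ref{caps} converges to $c\,dx$ or to $c|x-a|^{p-2}dx$, with $c>0$. The second case arises at an axis point when $x_k/h_k\to-a$.

Thus every limit set of $(R_kB_p)$ contains a line or is equivalent to $\Omega_2$ or $\Omega_p$. The choice $x_k=0$, $\ell_k=0$, $R_k^2h_k^{p+1}=1$ at an axis point shows that $\Omega_p$ is always a limit set. Since $\Omega_p$ contains arbitrarily large discs, $\lambda(\Omega_p)\geq1=\lambda(\Omega_2)$. Theorem \ref{main} now gives $\lambda(RB_p)\to\lambda(\Omega_p)$. For $p\neq2$ the set $\Omega_p$ is not bounded by a parabola, so $\lambda(\Omega_p)>1$ by Proposition \ref{rigid}.
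\end{proof}

\end{document}
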